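\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Cov}{Cov}

\title{Shellability of Intervals of Permutations Whose Descent Numbers Differ by at Most One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smith proved that an interval $[\sigma,\pi]$ of the permutation pattern poset is shellable when $\sigma$ and $\pi$ have equally many descents. We allow $\pi$ to have one more descent than $\sigma$. Under a condition on the subintervals of rank 2, we show that such an interval is shellable if and only if it has no disconnected subinterval of rank at least 3. The condition holds when the descent numbers are equal, and also when $\pi$ avoids 2143, 35142 and 42513. We deduce a classification of the shellable intervals of permutations with at most one descent. This proves Smith's conjecture that $[1,\pi]$ is shellable if $\pi$ has one descent and avoids 456123 and 356124. We also show that the condition cannot be dropped. For every pair of descent numbers except $(1,2)$, we decide whether disconnected subintervals are the only obstruction to shellability.
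\end{abstract}

\noindent\emph{Keywords:} Permutation Poset, Shellability, Subword Order

\section{Introduction and Preliminaries}\label{sec:intro}

Let $\sigma$ and $\pi$ be permutations in one-line notation. An \emph{occurrence} of $\sigma$ in $\pi$ is a set of letters of $\pi$ which, read from left to right, are ordered by size like the letters of $\sigma$. The remaining letters form its \emph{zero set}. For example, $453$ is an occurrence of $231$ in $24153$, with zero set $\{1,2\}$. We write $\sigma\le\pi$ if there is an occurrence, and otherwise say that $\pi$ \emph{avoids} $\sigma$. The \emph{interval} $[\sigma,\pi]=\{\tau:\sigma\le\tau\le\pi\}$ has \emph{rank} $|\pi|-|\sigma|$, where $|\pi|$ is the length of $\pi$. A \emph{descent} of $\pi$ is an index $i$ with $\pi_i>\pi_{i+1}$. The $\des(\pi)$ descents divide $\pi$ into $\des(\pi)+1$ increasing \emph{runs}, and $\sigma\le\pi$ implies $\des(\sigma)\le\des(\pi)$.

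Topological properties of $[\sigma,\pi]$ refer to the complex $\Delta(\sigma,\pi)$ of chains in the open interval $(\sigma,\pi)$. A linear order on the maximal chains of $[\sigma,\pi]$ is a \emph{shelling} if, whenever a subset $H$ of a maximal chain $F$ lies in an earlier maximal chain, so does $F\setminus\{\tau\}$ for some $\tau\in F\setminus H$. An interval with a shelling is \emph{shellable}, and its reduced homology then vanishes below the top dimension; see \cite{Wac07}. Subintervals of a shellable interval are shellable \cite[Proposition~4.2]{Bjo80}. Hence a shellable interval has no \emph{nontrivial} disconnected subinterval, meaning one of rank at least 3. We use the following test for connectivity.

\begin{lem}[{see \cite[Proposition 5.3]{McSt15}}]\label{lem:conn}
An interval $[\sigma,\pi]$ of rank at least 3 is connected if any two occurrences of $\sigma$ in $\pi$ are joined by a sequence of occurrences in which consecutive zero sets intersect.
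\end{lem}

For words we write $u\le v$ if $u$ is a subsequence of $v$, and we say that $v$ \emph{covers} $u$, written $u\lessdot v$, if also $|v|=|u|+1$. Bj\"orner \cite{Bjo90} proved that all intervals of this \emph{subword order} are shellable. Smith \cite{Smi16} showed that $[\sigma,\pi]$ is isomorphic to an interval of subword order when $\des(\sigma)=\des(\pi)$, and hence is shellable. The first case beyond this is $[1,\pi]$ with $\des(\pi)=1$, and he conjectured that this interval is shellable if $\pi$ avoids 456123 and 356124.

McNamara and Steingr\'imsson \cite{McSt15} showed that almost all intervals have a nontrivial disconnected subinterval. They proved that this is the only obstruction to shellability for layered permutations, and observed that it is not the only one in general. Elizalde and McNamara \cite{ElMc18} proved that it is the only obstruction in the consecutive pattern poset.

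In this paper we consider intervals with $\des(\pi)\le\des(\sigma)+1$. A permutation in such an interval may be represented by several words. We order the chains of words by a recursive atom ordering, in the sense of Bj\"orner and Wachs \cite{BW83}, and then order each chain of permutations by its first representative. The idea of passing a shelling along a surjection onto a pattern interval appears in \cite{Smi17}, where the source is a poset of embeddings.

In Section~\ref{sec:words} we describe the words that represent a permutation. In Section~\ref{sec:tame} we define \emph{tame} intervals by a condition on subintervals of rank 2. We show that $[\sigma,\pi]$ is tame if $\des(\sigma)=\des(\pi)$, or if $\pi$ avoids 2143, 35142 and 42513. In Section~\ref{sec:shell} we prove our main result, Theorem~\ref{thm:main}: \emph{a tame interval with $\des(\pi)\le\des(\sigma)+1$ is shellable if and only if it has no nontrivial disconnected subinterval.} In Section~\ref{sec:one} we classify the shellable intervals with $\des(\pi)\le1$ and prove Smith's conjecture. In Section~\ref{sec:not} we show that the main result is false without tameness, and we settle every pair of descent numbers except $(1,2)$.

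\section{Lifting Permutations to Words}\label{sec:words}

Fix $k\ge1$ and consider words on the alphabet $\{1,\ldots,k+1\}$. Following \cite{Smi16}, let $g(v)$ be the permutation that lists the places of the 1s in $v$ in increasing order, then the places of the 2s, and so on. Deleting the letter in place $j$ of $v$ corresponds to deleting the letter of value $j$ from $g(v)$. So $g$ is order-preserving, and every pattern of $g(v)$ is the image of a subword of $v$.

We call $v$ a \emph{lift} of $g(v)$. The lifts of $\tau$ correspond to the ways of dividing $\tau$ into $k+1$ consecutive increasing segments, which may be empty. If $\tau$ has $k+1$ runs, then it has exactly one lift $f(\tau)$, and we call this word \emph{high}.

If $\tau$ has $k$ runs, then we must make one extra \emph{cut}, after the first $c$ letters for some $0\le c\le|\tau|$. We denote the resulting lift by $\tau^{(c)}$ and call it \emph{low}. Explicitly, if $\tau_i$ lies in the $j$-th run, then place $\tau_i$ of $\tau^{(c)}$ holds $j$ when $i\le c$ and $j+1$ when $i>c$. Thus $\tau^{(c)}$ and $\tau^{(c')}$ differ in exactly $|c-c'|$ places. We write
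$$C(\tau,v)=\{c:\tau^{(c)}\le v\}.$$

\begin{defn}
Let $v=xay$ be a low or high word, where $a\le k$ is a letter, and let $b=a+1$. The displayed $a$ is \emph{marked} if $x$ contains no $b$ and $y$ contains no $a$. In that case we also call $v$ marked, and we define
$$v^-=xby,\qquad d_1(v)=xaby,\qquad d_2(v)=xbay.$$
If moreover $x=x'a$, then we define
$$d_3(v)=x'baay,\qquad d_4(v)=x'bbaay.$$
\end{defn}

Passing from $v$ to $v^-$ moves the last letter of one segment to the start of the next, so $g(v^-)=g(v)$. Therefore the marked words are exactly the words $v=\tau^{(c)}$ with $c>0$. Each has exactly one marked letter, and $v^-=\tau^{(c-1)}$. A marked letter stays marked when other letters are deleted.

Passing from $v$ to $d_1(v)$ or $d_2(v)$ replaces a letter of $g(v)$ by a block of shape 12 or 21, respectively. Passing to $d_3(v)$ or $d_4(v)$ replaces a block of shape 12 by one of shape 231 or 3412. So $d_1(v)$ is low and the other three words are high.

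\begin{exmp}
Let $k=2$. The lifts of $132$, in order of their cuts and with marked letters underlined, are $232$, $\underline132$, $13\underline1$ and $1\underline21$.
\end{exmp}

Suppose that $xpy\le z$ and $xqy\le z$. By taking the leftmost occurrence of $x$ and the rightmost occurrence of $y$, we find a word $z'\ge p,q$ with $xz'y\le z$. In particular, for a marked word $v$,
\begin{equation}\label{eq:double}
z\ge v\text{ and }z\ge v^-\quad\Longleftrightarrow\quad z\ge d_1(v)\text{ or }z\ge d_2(v).
\end{equation}

\section{Tame Intervals}\label{sec:tame}

\begin{defn}
Two occurrences of $\tau$ in $\rho$ differ by a \emph{single move} if one is obtained from the other by exchanging one letter. They differ by a \emph{block move} if $\rho$ has four consecutive letters $(i+2)(i+3)\,i\,(i+1)$, and one occurrence is obtained from the other by exchanging the first two of these for the last two. An interval is \emph{tame} if, for every subinterval $[\tau,\rho]$ of rank 2, any two occurrences of $\tau$ in $\rho$ are joined by a sequence of single moves and block moves.
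\end{defn}

\begin{exmp}
The interval $[12,3412]$ is tame, but $[21,2143]$ is not.
\end{exmp}

\begin{lem}\label{lem:equal}
If $\des(\sigma)=\des(\pi)$, then $[\sigma,\pi]$ is tame and has no nontrivial disconnected subinterval.
\end{lem}
\begin{proof}
Use an alphabet with one letter for each run. For a subinterval $[\tau,\rho]$, the occurrences of $\tau$ in $\rho$ are then the occurrences of the word $f(\tau)$ in $f(\rho)$. Any occurrence of a word can be turned into the leftmost one by moving its letters one at a time, from first to last. So any two occurrences are joined by single moves. Now apply Lemma~\ref{lem:conn}.
\end{proof}

\begin{prop}\label{prop:avoid}
If $\pi$ avoids 2143, 35142 and 42513, then $[\sigma,\pi]$ is tame.
\end{prop}
\begin{proof}
Let $[\tau,\rho]$ be a subinterval of rank 2 and take two occurrences of $\tau$ in $\rho$. View the letters of $\rho$ as points with two coordinates, position and value. For each $i$, draw an arrow from the $i$-th point of the first occurrence to the $i$-th point of the second, unless these are equal. We use induction on the number of arrows.

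If the zero sets intersect, then at most one single move is needed, so assume they are disjoint. The correspondence between the occurrences preserves the order in both coordinates. Hence the arrows form two disjoint paths
$$x_0\to\cdots\to x_p\quad\text{and}\quad y_0\to\cdots\to y_q,\qquad p,q\ge1.$$
In either coordinate, each path is monotone, and no point outside the two paths lies between two points of the same path.

Say that $P\to P'$ \emph{pushes} $Q\to Q'$ if $P<Q\le P'$ or $P>Q\ge P'$ in some coordinate. In that coordinate the two arrows then point the same way, and both the tail and the head of the second are further along than those of the first. Within one path, each arrow pushes only the next, and does so in both coordinates.

Call a set of arrows \emph{closed} if it contains every arrow pushed by one of its members. Replacing the tails of a closed set by their heads turns the first occurrence into another occurrence. So by induction we may assume that no nonempty proper set of arrows is closed.

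In particular there are pushes between the two paths. If they all took place in one coordinate, then the arrow furthest along in that coordinate would form a closed set. So they take place in both. Reverse coordinates as necessary so that both paths increase in both coordinates. The two paths overlap in each coordinate, so $x_0$ and $y_0$ lie below and to the left of $x_p$ and $y_q$.

The last arrow of each path must push an arrow of the other path. Thus each of $x_p,y_q$ exceeds the other in some coordinate, that is, they form an inversion. Likewise the first arrow of each path must be pushed by an arrow of the other, so $x_0,y_0$ form an inversion. These four points therefore form a 2143. As $\rho$ avoids 2143, we reversed exactly one coordinate. Hence the pattern $\beta$ formed by the two paths, in the new coordinates, avoids 24153 and 31524.

The inversion graph of $\beta$ is bipartite, and no edge joins $\{x_0,y_0\}$ to $\{x_p,y_q\}$. If this graph were connected, then a shortest path between these two edges, together with the edges themselves, would be an induced path with at least five vertices. This is impossible, since the permutations whose inversion graph is a path with five vertices are 24153 and 31524.

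The components of an inversion graph lie in sequence, each below and to the left of the next. The last component $L$ therefore contains $x_p$ and $y_q$, but not $x_0$ or $y_0$. The arrows with tail in $L$ form a proper closed set, so $L=\{x_p,y_q\}$. The arrows with head in $L$ form a nonempty closed set, so $p=q=1$. The four points thus form a 3412 in $\rho$, and no other point separates them in either coordinate. So the occurrences differ by a block move.
\end{proof}

The next lemma is the only consequence of tameness that the shelling needs.

\begin{lem}\label{lem:gap}
Let $[\sigma,\pi]$ be tame, with no nontrivial disconnected subinterval. Suppose that $\sigma$ has $k$ runs and that $w$ is a lift of $\pi$. Let $\tau\ge\sigma$ have $k$ runs, let $v\le w$, and let $c<c'$ be consecutive elements of $C(\tau,v)$. Then either $c'=c+1$, or else $c'=c+2$ and $d_4(\tau^{(c')})$ is defined and is a subword of $v$.
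\end{lem}
\begin{proof}
We use downward induction on $|\tau|$. Assume $c'\ge c+2$. Call a subword of $v$ \emph{left} if it contains a lift of $\tau$ with cut at most $c$, and \emph{right} if it contains one with cut at least $c'$. Choose a minimal $z\le v$ that is both left and right. Let $\rho=g(z)$, and let $r\ge1$ be the rank of $[\tau,\rho]$.

Suppose $r=1$. Two letters of $\rho$ whose deletions give the same permutation lie in a monotone string of consecutive integers in consecutive positions \cite[Lemma 3.2]{McSt15}. Deleting any letter of this string gives $\tau$. Neighbouring letters of the string correspond to neighbouring places of $z$, whose deletions give words differing in at most one place. So the cut changes by at most one at each step along the string. This gives an element of $C(\tau,v)$ strictly between $c$ and $c'$, a contradiction.

Suppose $r=2$. By tameness, some move takes an occurrence spelling a left lift to one spelling a right lift. By minimality these two occurrences cover $z$, so the move is a block move. Then $\rho$ has $k+1$ runs, and the block consists of the last two letters of one run and the first two of the next. Hence $z=d_4(u)$, where $u$ and $(u^-)^-$ are the two lifts. Their cuts differ by 2, so $c'=c+2$ and $u=\tau^{(c')}$, as required.

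Suppose $r\ge3$. Each lift $t<z$ of an element of $(\tau,\rho)$ is either left or right, but not both, and both types occur. If all such lifts of each element had the same type, then comparable elements would have the same type, and $(\tau,\rho)$ would be disconnected. So some $\tau'\in(\tau,\rho)$ has lifts of both types. It has $k$ runs, and we can choose the two lifts to have consecutive cuts in $C(\tau',z)$.

By induction and \eqref{eq:double}, these lifts are $xpy$ and $xqy$ in some order, with $|p|=|q|\le2$ and $xpqy\le z$. Delete from both the places given by the zero set of one occurrence of $\tau$ in $\tau'$. This gives lifts $x_1p_1y_1$ and $x_1q_1y_1$ of $\tau$, one left and one right. Both lie in the subword $x_1p_1q_1y_1$ of $z$, whose length is at most $|\tau|+2$. This contradicts the minimality of $z$.
\end{proof}

\section{Constructing the Shelling}\label{sec:shell}

\subsection{Ordering the Covers of a Word}

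Let $\Cov(u)$ be the set of words that cover $u$. We need recursive atom orderings of subword order that can begin with $d_1(u),d_2(u),d_3(u)$. We first describe the sets that we allow as initial segments.

\begin{defn}
The \emph{level} of $v\in\Cov(u)$ is the length of the longest common prefix of $u$ and $v$. Its \emph{new letter} is the letter that occurs once more in $v$ than in $u$. If the level is less than $|u|$, then $u=xhy$ and $v=xehy$, where $|x|$ is the level and $e\ne h$ are letters, and we put $v^*=xhehy$.

A word $s\in\Cov(u)$ \emph{supports} $v$ if $s$ has greater level than $v$ and $s<v^*$. A set $S\subseteq\Cov(u)$ is \emph{supported} if each member whose level is not the greatest in $S$ is supported by a member of $S$. For $v\in\Cov(u)\setminus S$, let $S:v$ be the set of covers of $v$ that also cover a member of $S$.
\end{defn}

\begin{exmp}
Let $u=11$. The covers $112$, $121$ and $211$ have levels 2, 1 and 0. We have $121^*=1121$ and $211^*=1211$. So $\{112,121,211\}$ is supported, but $\{112,211\}$ is not.
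\end{exmp}

In the notation of the definition, a supporter of $v$ has new letter $e$ or $h$, and $xhhy$ supports every cover of level $|x|$. Note also that $s$ supports $v$ in $\Cov(u)$ if and only if $hs$ supports $hv$ in $\Cov(hu)$, for any letter $h$.

\begin{lem}\label{lem:colon}
Let $S$ and $S\cup\{v\}$ be supported subsets of $\Cov(u)$, with $v\notin S$.
\begin{enumerate}
\item If $z\ge v$ and $z\ge s$ for some $s\in S$, then $z$ contains a member of $S:v$.
\item The set $S:v$ is a supported subset of $\Cov(v)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $|u|$ and the following observation. If $e\ne h$ are letters and $z\ge ep,hq$, then $z\ge ehq$ or $z\ge hep$, according to which of $e$ and $h$ appears first in $z$.

\emph{Case 1: $v=eu$ has level 0.} No member of $S$ begins with $e$. For (1), let $s$ begin with $h$. Then $z\ge es$ or $z\ge hv$, and $es\in S:v$. If $s$ has level 0, then $hv$ covers $s=hu$. Otherwise $hv=v^*$, which covers a supporter of $v$ in $S$. So $hv\in S:v$ too.

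For (2), the members of $S:v$ of positive level form the supported set $eS$. A member $hv$ of level 0 covers some $s\in S$, and is supported by $es<ehv=(hv)^*$.

\emph{Case 2: $u=hu'$ and $v=hv'$.} Let $hS'$ be the set of members of $S$ of positive level. Both $S'$ and $S'\cup\{v'\}$ are supported.

For (1), suppose first that $s\in hS'$. By induction, the part of $z$ after its first $h$ contains a member of $S':v'$. So $z$ contains a member of $h(S':v')\subseteq S:v$. Now suppose that $s=eu$ has level 0. Then $z\ge ev\in S:v$, or $z\ge hs=s^*$. In the latter case, take a supporter of $s$ in $S\cup\{v\}$. If it is $v$, then $s^*\in S:v$. Otherwise it lies in $hS'$, and the first argument applies. This proves (1). It also shows that any word containing both $v$ and $s^*$ contains a member of $S:v$ of positive level.

For (2), a member of $S:v$ of level 0 has the form $ev$, where $s=eu$ is a member of $S$ of level 0. The word $(ev)^*=hev$ contains both $v$ and $s^*$, so $ev$ has a supporter in $S:v$.

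A member of $S:v$ of positive level either lies in $h(S':v')$, or equals $s^*=heu$ for some $s=eu\in S$ of level 0. If $S'\ne\emptyset$, then $s^*$ covers a member of $hS'$. So the members of positive level form the set $h(S':v')$, which is supported by induction. If $S'=\emptyset$, there is nothing to check unless there are two such members $heu$ and $he'u$. We may assume that the second letter of $v$ is not $e$, and then $v<heu$ forces $v=hu$. So all members of positive level have level 1, and they need no support.
\end{proof}

Let $S\subseteq T\subseteq\Cov(u)$ be supported. Suppose that $S$ has at most one member of its greatest level, or that $T=\Cov(u)$. We \emph{complete} $S$ to $T$ by adding words one at a time, in two stages.
\begin{description}
\item[Climbing.] While the current set is nonempty and its greatest level $j$ is less than that of $T$, add a member of $T$ that supports all current members of level $j$. If $T=\Cov(u)$, use the word obtained by doubling the letter $u_{j+1}$. Otherwise there is only one current member of level $j$, and we use any of its supporters in $T$.
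\item[Filling.] Add the rest of $T$ in decreasing order of level, and within a level in decreasing order of new letter.
\end{description}
Every set that arises in this process is supported.

\subsection{Ordering the Chains}

Let $\sigma$ have $k$ runs. A \emph{rooted chain} is a chain of words $v_0\lessdot\cdots\lessdot v_i$ in which $v_0$ is a lift of $\sigma$. For each rooted chain we define a linear order on $\Cov(u)$, where $u=v_i$, by recursion on $i$. If $i=0$, put $S=T=\emptyset$. Otherwise let $S$ be the set of words that precede $u$ in $\Cov(v_{i-1})$, and put $T=S:u$.
\begin{description}
\item[O1:] If $u$ is marked, list $d_1(u)$, then $d_2(u)$, then $d_3(u)$ if it is defined. Call this set $D(u)$. Complete it to $D(u)\cup T$, and then to $\Cov(u)$.
\item[O2:] If $u$ is not marked, complete $\emptyset$ to $T$. If $u=d_3(v_{i-1})$, next list $d_4(v_{i-1})$, unless it has already been listed. Then complete to $\Cov(u)$.
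\end{description}
Call $t\in\Cov(u)$ \emph{late} if $t$ is marked and deleting its marked letter gives $u$. In that case $t^-\in\Cov(u)$ as well.

\begin{lem}\label{lem:order}
These orders are well defined and have the following properties.
\begin{enumerate}
\item Every initial segment is supported, and $T$ is an initial segment.
\item If $t$ is a late cover of $u$, then $t^-$ precedes $t$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $i$, and write $p=v_{i-1}$ when $i>0$. By Lemma~\ref{lem:colon}, the set $T$ is supported.

For (1), first let $u=xay$ be marked. The word $d_1(u)$ supports $d_2(u)$, which supports $d_3(u)$ when that is defined. So it suffices to show that $D(u)\subseteq T$ whenever $S\ne\emptyset$. Note that if $S\neq\emptyset$ and $p$ is marked, then $D(p)\subseteq S$, because $u$ is low and is not the first cover of $p$.

If $u$ is a late cover of $p$, then $u^-\in S$, and both $d_1(u)$ and $d_2(u)$ cover $u^-$. Otherwise $p$ retains the marked letter of $u$, and $d_j(p)\lessdot d_j(u)$ for $j=1,2$. So $d_1(u),d_2(u)\in T$. Now suppose $u=x'aay$. If $p$ is obtained by deleting a letter of $x'$ or $y$, then $d_3(p)\lessdot d_3(u)$. Otherwise $p=x'ay$ is marked and $d_2(p)\lessdot d_3(u)$. So $d_3(u)\in T$.

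If $u$ is not marked, we need only check the extra step when $u=d_3(p)=x'baay$. The word $x'babay$ covers $d_2(p)=x'abay$, so it lies in $T$, and it supports $d_4(p)=x'bbaay$. This proves (1).

For (2), note that $u$ is low, since $t$ is. We first show that $t$ is added during a filling stage. Suppose $u$ is not marked. Then each word added by climbing doubles a letter of $u$. Such a word is not marked, because deleting the first of the two equal letters would leave a marked letter in $u$.

Suppose instead that $u=xay$ is marked. Since $t$ has only one marked letter, the displayed $a$ is not marked in $t$. So $t$ is obtained by inserting an $a$ after it or a $b$ before it. Thus $t$ has new letter $a$ or level at most $|x|$. On the other hand, $d_1(u)$ has level greater than $|x|$ and new letter different from $a$. As $y$ contains no $a$, the same holds for every word added by climbing. Finally, $d_2(u)$ and $d_3(u)$ are high. So in both cases $t$ is added by filling.

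The word $t^-$ has level at least that of $t$, and a greater new letter. Hence it remains to show that $t\in T$ implies $t^-\in T$. Let $t$ cover $s\in S$. As $s\ne u$, the word $s$ retains the marked letter of $t$, so $s^-\lessdot t^-$. If $s$ is a late cover of $p$, then $s^-\in S$ and we are done. Otherwise $p$ is marked and $p^-\lessdot s^-$. Then the low word $t^-$ contains both $p$ and $p^-$, so by \eqref{eq:double} it contains $d_1(p)\in S$. Again $t^-\in T$.
\end{proof}

We order rooted chains of equal length lexicographically: first by the cut of $v_0$, and then by the above orders at the first place where the chains differ.

\begin{lem}\label{lem:shift}
If a rooted chain ends at a marked word $v_i$, then there is an earlier rooted chain with the same image under $g$ that ends at $v_i^-$.
\end{lem}
\begin{proof}
If $i=0$, or if $v_i$ is a late cover of $v_{i-1}$, replace $v_i$ by $v_i^-$. The new chain is earlier, in the second case by Lemma~\ref{lem:order}(2). Otherwise $v_{i-1}$ is marked and $v_{i-1}^-\lessdot v_i^-$, and we use induction on $i$.
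\end{proof}

\begin{thm}\label{thm:main}
Let $[\sigma,\pi]$ be a tame interval with $\des(\pi)\le\des(\sigma)+1$. Then $[\sigma,\pi]$ is shellable if and only if it has no nontrivial disconnected subinterval.
\end{thm}
\begin{proof}
Only the ``if'' direction needs proof. Let $\sigma$ have $k$ runs and fix a lift $w$ of $\pi$. Every maximal chain $F$ of $[\sigma,\pi]$ is the image of a rooted chain ending at $w$. Call the earliest such chain the \emph{first lift} of $F$, and order the maximal chains by their first lifts.

Let $H$ be a chain of $[\sigma,\pi]$ containing $\sigma$ and $\pi$. Call a maximal chain $F\supseteq H$ \emph{reduced} if there is no $\tau\in F\setminus H$ for which $F\setminus\{\tau\}$ lies in an earlier maximal chain. The first maximal chain containing $H$ is reduced. So our order is a shelling provided that $H$ lies in only one reduced chain.

Let $F$ be reduced, with first lift $v_0\lessdot\cdots\lessdot v_r=w$. Let $i<j$ be such that $g(v_i)$ and $g(v_j)$ are consecutive elements of $H$.

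\emph{Claim 1: for $i\le l<j$, the word $v_{l+1}$ is the first cover of $v_l$ contained in $v_j$.}
Take the greatest $l$ for which this fails; then $l\le j-2$. Let $S$ be the set of words preceding $v_{l+1}$ in $\Cov(v_l)$. The word $v_j$ contains a member of $S$, so by Lemma~\ref{lem:colon}(1) it contains a member of $S:v_{l+1}$. This set is an initial segment of $\Cov(v_{l+1})$, so by the choice of $l$ it includes $v_{l+2}$. We can therefore replace $v_{l+1}$ by a member of $S$ to get an earlier rooted chain. Its image is an earlier maximal chain containing $F\setminus\{g(v_{l+1})\}$, which is impossible as $F$ is reduced.

\emph{Claim 2: if $v_i=\tau^{(c')}$ is low, then $c'$ is the least element of $C(\tau,v_j)$.}
Otherwise let $c$ be the preceding element, and apply Lemma~\ref{lem:gap}.

If $c'=c+1$, then \eqref{eq:double} and Claim 1 show that $v_{i+1}$ is $d_1(v_i)$ or $d_2(v_i)$. So $v_{i+1}$ covers $v_i^-$. Replacing $v_0,\ldots,v_i$ by the chain from Lemma~\ref{lem:shift} gives an earlier rooted chain with image $F$, a contradiction.

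If $c'=c+2$, then $v_i=x'aay$ and $d_4(v_i)\le v_j$. Since $v_i^-\not\le v_j$, the word $v_j$ contains neither $d_1(v_i)$ nor $d_2(v_i)$. Claim 1 and the rules O1 and O2 now give $v_{i+1}=d_3(v_i)$ and $v_{i+2}=d_4(v_i)$, with $i+2\le j$. Applying Lemma~\ref{lem:shift} twice gives a rooted chain that precedes $v_0,\ldots,v_i$, has the same image, and ends at $x'bby$. Continue it by
$$x'bby\lessdot x'bbay\lessdot v_{i+2}\lessdot\cdots\lessdot v_r.$$
The image is an earlier maximal chain containing $F\setminus\{g(v_{i+1})\}$, again a contradiction.

A high word is the only lift of its image. So Claim 2 determines the lifts of the elements of $H$, working down from $w$. Claim 1 then determines all the other $v_l$, working up from $v_0$. Hence $H$ determines $F$.
\end{proof}

By Lemma~\ref{lem:equal}, Theorem~\ref{thm:main} includes the shellability of intervals with a fixed number of descents. Proposition~\ref{prop:avoid} gives the following extension, with no bound on the number of descents.

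\begin{cor}\label{cor:avoid}
Suppose that $\des(\pi)\le\des(\sigma)+1$ and that $\pi$ avoids 2143, 35142 and 42513. Then $[\sigma,\pi]$ is shellable if and only if it has no nontrivial disconnected subinterval.
\end{cor}

\section{Intervals $[\sigma,\pi]$ Where $\pi$ Has One Descent}\label{sec:one}

We now take $k=1$, so the alphabet is $\{1,2\}$. Let $\iota_m=12\ldots m$, whose lifts are the words $1^c2^{m-c}$. An interval with $\des(\pi)\le1$ has a fixed number of descents, and so is shellable, unless it has the form $[\iota_m,\pi]$ with $\des(\pi)=1$.

Call a word \emph{primitive of size $r$} if it has $r$ copies of each letter and every nonempty proper prefix has more 2s than 1s. The primitive words of size 3 are $222111=f(456123)$ and $221211=f(356124)$.

\begin{thm}\label{thm:one}
Let $\pi$ have exactly one descent and let $\iota_m\le\pi$. The following are equivalent:
\begin{enumerate}
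\item The interval $[\iota_m,\pi]$ is shellable.
\item The interval $[\iota_m,\pi]$ has no nontrivial disconnected subinterval.
\item The word $f(\pi)$ has no subword $1^pE2^q$ with $E$ primitive of size $r\ge3$ and $p+q+r\ge m$.
\end{enumerate}
\end{thm}
\begin{proof}
Each of 2143, 35142 and 42513 has two descents, so (1) and (2) are equivalent by Corollary~\ref{cor:avoid}.

Suppose that (3) fails, and put $v=1^pE2^q$ and $n=p+q+r$. Since $E$ is primitive, its only weakly increasing subwords of length at least $r$ are $1^r$ and $2^r$. So each element of $(\iota_n,g(v))$ has a lift $1^pE'2^q$, where $E'\le E$ has $r$ copies of one letter and between 1 and $r-1$ copies of the other. As $E$ begins with 2 and ends with 1, all these words are high. The permutations are therefore ordered in the same way as the words. Counting letters shows that a word keeping all the 1s is incomparable with one keeping all the 2s. So $[\iota_n,g(v)]$ is a disconnected subinterval of rank $r$.

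Conversely, suppose that (2) fails. By Lemma~\ref{lem:equal}, a nontrivial disconnected subinterval has the form $[\iota_n,\rho]$ with $n\ge m$ and $\des(\rho)=1$. Let $c<c'$ be consecutive elements of $C(\iota_n,f(\rho))$, and put $r=c'-c$. The observation before \eqref{eq:double} gives
$$1^cE2^{n-c'}\le f(\rho)\le f(\pi),$$
where $E$ has $r$ copies of each letter. So the two lifts have occurrences that differ in only $r$ letters. Occurrences of the same lift are joined by single moves, as in Lemma~\ref{lem:equal}. Hence, by Lemma~\ref{lem:conn}, there must be such a pair $c,c'$ with $r\ge3$.

For this pair, $E$ contains no $1^i2^{r-i}$ with $0<i<r$. So $E$ begins with 2, and no nonempty proper prefix has equally many 1s and 2s. Thus $E$ is primitive and (3) fails.
\end{proof}

The case $m=1$ of the next result is Smith's conjecture \cite[Section 4]{Smi16}.

\begin{cor}
Let $\pi$ have exactly one descent, and let $\iota_m\le\pi$ with $m\le3$. Then $[\iota_m,\pi]$ is shellable if and only if $\pi$ avoids 456123 and 356124.
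\end{cor}
\begin{proof}
A primitive word of size at least 3 has the form $22E'11$, where $E'$ contains both letters. So it contains $222111$ or $221211$. Now apply Theorem~\ref{thm:one}.
\end{proof}

\section{Other Obstructions to Shellability}\label{sec:not}

It is natural to hope that Theorem~\ref{thm:main} holds without tameness. We show that it does not. We use the Quillen Fiber Lemma \cite[Proposition 1.6]{Qui78}: an order-preserving map $\phi:P\to Q$ of finite posets induces a homotopy equivalence of order complexes if $\phi^{-1}(Q_{\ge q})$ is contractible for every $q\in Q$.

\begin{prop}\label{prop:23}
The interval $[3142,47163825]$, whose endpoints have two and three descents, has no nontrivial disconnected subinterval and is not shellable.
\end{prop}
\begin{proof}
Let $\sigma=3142$ and $\pi=47163825$. The occurrences of $\sigma$ and their zero sets are:
$$\begin{array}{l|ccccccc}
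\text{occurrence}&6385&7385&7185&7182&4182&4162&4163\\
\text{zero set}&1247&1246&2346&3456&3567&3578&2578
\end{array}$$
For $\sigma\le\tau<\pi$, let $K_\tau$ be the simplicial complex generated by the zero sets of $\tau$ in $\pi$. Deleting from $\pi$ each of the 22 triangles of $K_\sigma$ gives:
$$\begin{array}{ll|ll|ll}
\tau&\text{zero sets}&\tau&\text{zero sets}&\tau&\text{zero sets}\\\hline
24153&127,126,236&43152&124&31452&357\\
42513&147,146&14253&247&41532&578\\
41352&234,345,456,567&41253&246&31425&257\\
31524&367,378,278&41523&346&&\\
35142&358,258&34152&356&&
\end{array}$$
Deleting each of the 23 edges gives:
$$\begin{array}{rl@{\qquad}rl@{\qquad}rl}
12:&254163&27:&315264&46:&513624\\
14:&542613&28,38:&361524&47:&153624\\
16,17:&352614&34:&514623&56:&451362\\
23:&251463&35:&351462&57:&415362\\
24:&514263&36:&351624&58:&461532\\
25:&351426&37:&315624&67:&413625\\
26:&351264&45:&514362&78:&416325
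\end{array}$$
The eight single deletions are distinct, since no two neighbouring letters of $\pi$ have consecutive values. So for $\tau\in(\sigma,\pi)$ the complex $K_\tau$ is a point, a path or a strip of triangles, and is contractible.

Map each nonempty face of $K_\sigma$ of size at most 3 to the permutation obtained by deleting it, and order the faces by reverse inclusion. The preimage of the elements above or equal to $\tau$ is the set of nonempty faces of $K_\tau$. By the Quillen Fiber Lemma, $\Delta(\sigma,\pi)$ is homotopy equivalent to the 2-skeleton of $K_\sigma$.

Now rename 7 as $7'$ in the last three zero sets of $\sigma$, and 2 as $2'$ in the last one. Each tetrahedron then meets the previous one in a triangle and adds a new vertex, so the resulting complex is contractible. No vertex is adjacent to both $2$ and $2'$, or to both $7$ and $7'$. So $K_\sigma$ is recovered by gluing together the disjoint edges $27$ and $2'7'$, and is homotopy equivalent to a circle. Hence the 2-dimensional complex $\Delta(\sigma,\pi)$ has $H_1\cong\mathbb Z$, and is not shellable.

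It remains to check connectivity. By the tables, Lemma~\ref{lem:conn} applies to $[\sigma,\pi]$ and to each $[\tau,\pi]$ of rank 3. The zero sets of $\sigma$ that contain a given letter are cyclically consecutive in the first table, and cyclically consecutive zero sets share at least two letters. So the lemma also applies to each $[\sigma,\rho]$ of rank 3.
\end{proof}

The next example is due to McNamara and Steingr\'imsson \cite{McSt15}. We include a proof for completeness.

\begin{prop}\label{prop:02}
The interval $[123,3416725]$ has no nontrivial disconnected subinterval and is not shellable.
\end{prop}
\begin{proof}
Write $\pi=3416725$ as $AA1BB25$, where $A$ stands for 3 or 4 and $B$ for 6 or 7. The occurrences of 123 have the forms $AAB$, $ABB$, $AA5$, $1BB$ and $125$. The atoms of the interval and their occurrences are:
$$\begin{array}{ll@{\qquad}ll}
2314:&AA1B,\ AA15,\ AA25&1243:&AAB5\\
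1342:&ABB5,\ 1BB5,\ 1BB2&2134:&A1BB\\
2341:&AAB2,\ ABB2&3124:&A125\\
1234:&AABB&1423:&1B25
\end{array}$$
The occurrences of each atom $\tau$ are joined by single moves, so $[\tau,\pi]$ is connected. Each letter of $\pi$ is omitted by at least three occurrences of 123. A 3-element subset of a 6-element set is disjoint from only one other, so Lemma~\ref{lem:conn} also applies to each $[123,\rho]$ of rank 3.

Let $X$ consist of the elements of $(123,\pi)$ that contain 3124 or 1423, so
$$X=\{3124,\ 1423,\ 31524,\ 34125,\ 14523,\ 341625,\ 315624\}.$$
Let $Y$ consist of the elements that contain one of the other six atoms. Every chain lies in $X$ or in $Y$. The poset $X$ is connected through 31524. The poset $Y$ is connected, because 231564 contains all its atoms except 2341, and 341562 contains 2341 and 1234. Their intersection is the disjoint union of the chains $34125<341625$ and $14523<315624$. So the 2-dimensional complex $\Delta(123,\pi)$ is connected and, by the Mayer--Vietoris sequence, has $H_1\ne0$.
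\end{proof}

To reach other descent numbers, let $\delta_t\ominus\pi$ be obtained by writing $t$ new letters in front of $\pi$, in decreasing order and larger than all letters of $\pi$. It has $\des(\pi)+t$ descents.

\begin{lem}\label{lem:prod}
Suppose that $\sigma\le\pi$, that $\sigma$ does not begin with its largest letter, and that $\pi$ avoids $\delta_1\ominus\sigma$. Then for $0\le s\le t$,
$$[\delta_s\ominus\sigma,\ \delta_t\ominus\pi]\cong\{s<\cdots<t\}\times[\sigma,\pi].$$
\end{lem}
\begin{proof}
No $\tau\in[\sigma,\pi]$ begins with its largest letter, since it would then contain $\delta_1\ominus\sigma$. Every pattern of $\delta_t\ominus\pi$ has the form $\delta_j\ominus\rho$ with $j\le t$ and $\rho\le\pi$, and any occurrence of such a $\tau$ in it lies within $\rho$. Since $\rho$ avoids $\delta_1\ominus\tau$, it follows that $\delta_i\ominus\tau\le\delta_j\ominus\rho$ if and only if $i\le j$ and $\tau\le\rho$.
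\end{proof}

\begin{thm}\label{thm:pairs}
Let $0\le i\le j$ with $(i,j)\ne(1,2)$. The following are equivalent:
\begin{enumerate}
\item Every interval $[\sigma,\pi]$ with $\des(\sigma)=i$, $\des(\pi)=j$ and no nontrivial disconnected subinterval is shellable.
\item Either $i=j$ or $(i,j)=(0,1)$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:equal} and Theorems~\ref{thm:main} and~\ref{thm:one} show that (2) implies (1).

For the converse, the lists of atoms show that 47163825 avoids 53142 and that 3416725 avoids 4123. So Lemma~\ref{lem:prod} applies to the intervals of Propositions~\ref{prop:23} and~\ref{prop:02}. Each resulting product has a subinterval that is not shellable, so it is not shellable.

These products have no nontrivial disconnected subinterval. Indeed, a subinterval is a product of two intervals. If one factor is a point, then the subinterval is a chain or is covered by the two propositions. Otherwise, in rank at least 3, any atom from one factor and any atom from the other have a common cover in the open interval, which is therefore connected.

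The first example gives every pair with $2\le i<j$, and the second gives every pair with $j\ge i+2$.
\end{proof}

We have not been able to settle the one remaining pair. Theorem~\ref{thm:main} does so for tame intervals, but it does not apply to those containing, for example, $[21,2143]$.

\begin{que}
Let $\des(\sigma)=1$ and $\des(\pi)=2$. If $[\sigma,\pi]$ has no nontrivial disconnected subinterval, must it be shellable?
\end{que}

\end{document}
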